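# Supersymmetry Anomalies of Composite Superfields: A Threshold at Spin 3/2

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine for which spins the matter anomalies allowed by the BRS cohomology of rigid $N=1$, $D=4$ supersymmetry actually occur in renormalizable theories. The cohomology linear in an antichiral source superfield is reduced to an explicit algebraic complex, for every spin and dimension, with gauge fields and Zinn-Justin sources included.

A spin 3/2 operator in an abelian gauge theory turns out to have a one-loop matter anomaly with coefficient $3g^2/32\pi^2$. Gauge symmetry breaking is not needed. The spin 1/2 matter anomalies proposed by Dixon are absent to all orders, and the Wess-Zumino model has no anomalies of any spin. None of these anomalies breaks supersymmetry in the theory without the source.

## 1 Review and Discussion

A symmetry that survives in the action can still be anomalous in the renormalization of composite operators. Dixon proposed that this happens to rigid supersymmetry, and that it might explain why supersymmetry is not observed [1].

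One couples a composite antichiral superfield $\Psi$ to an antichiral source through $\int d^6\bar z\,\Phi\cdot\Psi$. We say that $\Phi$ has type $(a,b)$ if it has $a$ symmetrized undotted and $b$ symmetrized dotted indices. Dixon, Minasian and Rahmfeld [2] found the candidate anomalies

$$\int d^6\bar z\;\Phi\cdot c\;\partial^{k_1}\bar S\cdots\partial^{k_m}\bar S ,\qquad a-b=1,3,5,\dots \tag{1}$$

Here $c_\alpha$ is the supersymmetry ghost, the $\bar S$ are antichiral matter fields, and all undotted indices are symmetrized. We call these *matter anomalies*. The simplest is $\Phi^\alpha c_\alpha\bar S^n$.

The main result of [1] is a spontaneously broken $SU(2)$ model in which this simplest anomaly appears possible. Its coefficient was not computed, and the cohomology with gauge fields and Zinn-Justin sources was left open. It was conjectured in [2] that a one-loop anomaly needs a gauge propagator. Parts of the cohomology were found later [3]. The recent analysis [4] treats the Wess-Zumino model at low dimension and spin at most 1/2, and again leaves the coefficients open.

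Our results are the following.

**A.** At ghost number $n\ge1$, the cohomology linear in a source of type $(a,b)$ is the space $\mathcal H_{(a-n,b)}$ defined in section 3. This holds for any compact gauge group and any polynomial superpotential.

**B.** Operators $\Psi=D^2X$, with $X$ local and gauge invariant, have no anomaly at any order. In particular, the coefficient in the example of [1] is zero.

**C.** For every odd $a-b\ge3$ there is a renormalizable theory in which an operator of type $(a,b)$ has a one-loop anomaly with a non-zero matter part. No local counterterm removes it.

**D.** In every renormalizable theory, the finite counterterms of the action without $\Phi$ can be chosen so that, to all orders, no anomaly with $a-b=1$ has a matter part. If there are no gauge fields, there are then no anomalies at all.

Together C and D decide every spin in (1), and D proves the conjecture of [2] to all orders. Some choice of counterterms is unavoidable in D, since adding $\hbar\bar S^n$ to the superpotential would imitate an anomaly.

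We work in ordinary algebraic renormalization [5], to first order in $\Phi$. The theory has canonical kinetic terms and no Fayet-Iliopoulos term. We use the Wess-Zumino gauge with auxiliary fields, and each field $\varphi$ has a Zinn-Justin source $\varphi^*$. Couplings and counterterms are treated as independent of their conjugates. The standard inputs are these:

1. The quantum action principle holds. Thus the first breaking of a Slavnov identity is a local cocycle of the classical BRS operator $\delta$. Parameter derivatives and the linearized Slavnov operator $\mathcal B$ produce local insertions $\Omega\cdot\Gamma=\Omega+O(\hbar)$. Infrared questions are set aside.
2. The theory without $\Phi$ has no gauge anomaly, so that its Slavnov identity can be restored at each order [6, 7].
3. In the Landau gauge, the ghost equation makes counterterms and breakings invariant under constant gauge transformations and free of undifferentiated gauge ghosts [5, 6]. All cohomology is taken in this space. Translation invariance is manifest, so we omit its ghost.

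The closest work outside [1–4] concerns a single supercharge. Its classical cohomology is the space $\mathcal H$ below [8, 9]. Its loop corrections generalize the Konishi anomaly [10], and they have been computed in the holomorphically twisted theory at one loop [9, 11] and at all loops [12].

Our triangle graph is the untwisted counterpart of a term in the general formula of [11], and the selection rules behind D have counterparts in the twisted Feynman rules. The variables (4) and the classical shift of sources in section 4 appear in [12]. That paper also refers to companion work on the untwisted theory, which we have not seen. The multiplet decomposition in section 3 is Brandt's "QDS structure" [7], and the idea behind B goes back to [13].

What we add is the reduction of the full four-supercharge problem to $\mathcal H$, an operator whose anomaly has a non-trivial part of the form (1), and the sharp threshold in spin. All of this is derived in the untwisted theory.

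## 2 A Non-zero Example

We use Euclidean signature and the weight $e^{-S/\hbar}$. Spinor indices take the values $\pm$ and $\dot\pm$. Dotted indices are contracted by $u\wedge v=u_{\dot+}v_{\dot-}-u_{\dot-}v_{\dot+}$, and $\partial_+\wedge\partial_-=\Box$. With the gauge multiplet suppressed, the non-zero actions of $Q_\alpha$ are

$$Q_\alpha A=\psi_\alpha,\quad Q_-\psi_+=-Q_+\psi_-=F,\quad Q_\alpha\bar\psi=\partial_\alpha\bar A,\quad Q_\alpha\bar F=\partial_\alpha\wedge\bar\psi . \tag{2}$$

The matter Lagrangian is

$$L=-A\Box\bar A+(\partial_+\wedge\bar\psi)\psi_--(\partial_-\wedge\bar\psi)\psi_+-\bar FF+\bar W_i\bar F^i+\tfrac12\bar W_{ij}\,\bar\psi^i\wedge\bar\psi^j+Q_-Q_+W . \tag{3}$$

Section 3 shows that it suffices to study the lowest component of $\Psi$, with all undotted indices $+$, at $\bar c=0$. There $\delta=s+c^\alpha Q_\alpha$, where $s$ is the ordinary BRS operator including the field equations. We write $c=c^-=c_+$ and define

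$$\hat\psi=\psi_++c\bar F^*,\qquad \hat f=k_1f_{++}+k_2\,c\,\lambda^{*-}, \tag{4}$$

where $f_{\alpha\beta}$ is the self-dual field strength and $\lambda$ is the gaugino.

We have $\delta\psi_+=cF$ and $\delta\bar F^*=\bar W'-F$. Also $\delta f_{++}\propto cD_+\wedge\bar\lambda$. The variation of $\lambda^{*-}$ is the gaugino field equation, in which $\psi_+$ is completed to $\hat\psi$ by the term $\bar F^*\delta\bar F$ of the action. So the non-zero constants $k_1,k_2$ and the normalization of $\bar\lambda$ can be fixed to give

$$\delta\bar A=\delta\bar\lambda=0,\quad \delta\hat\psi_i=c\bar W_i,\quad \delta\hat f^a=c\,(T^a\bar A)^i\hat\psi_i,\quad [\delta,D_{+\dot\alpha}]=c\bar\lambda_{\dot\alpha}. \tag{5}$$

These hold off shell, up to gauge rotations which cancel in invariants.

Now take the gauge group $U(1)$ and three multiplets, with

$$\bar A^i=(X,Y,Z),\qquad \text{charges } e_i=(1,-1,0),\qquad \bar W=gXYZ .$$

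Put $j_i=\bar A^i\hat\psi_i$ (no sum), $\mu=j_1-j_2$, and $J=\sum v_ij_i$ with $v=(0,1,-1)$. From (5),

$$\delta\hat f=c\mu,\qquad \delta J=0,\qquad \delta(\hat\psi_1\hat\psi_2\hat\psi_3)=cg\,(j_1j_2-j_1j_3+j_2j_3)=cg\,\mu J .$$

Hence

$$\Psi_{+++}=g\hat fJ-\hat\psi_1\hat\psi_2\hat\psi_3 \tag{6}$$

is a cocycle of type $(3,0)$.

Let a vertical bar mean that all fields and sources except $\bar A$ are set to zero. Every monomial of (6) has at least two other factors, so any derivation applied to $\Psi$ vanishes under the bar. The one-loop breaking therefore reduces to $\delta\Gamma^{(1)}_\Psi|$. For the same reason, it is unaffected by counterterms in the action without $\Phi$.

The functional $\Gamma_\Psi^{(1)}$ is the sum of single contractions $\langle\cdots\rangle$ inside $\Psi$, made with the propagator in an arbitrary background. We renormalize it by placing the contracted factors at $x=y+r$ and $y$, averaging over the direction of $r$, and dropping the local terms that diverge as $r\to0$. Any other prescription differs by a local counterterm. There are three kinds of contraction:

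1. A contraction inside $J$ leaves a factor $\hat f$. Its variation contains $\hat f$ or $\mu$, and vanishes under the bar.
2. A contraction inside $\hat\psi_1\hat\psi_2\hat\psi_3$ contributes terms $c\bar W_k\langle\psi_{j+}\psi_{i+}\rangle|$.
3. The contraction $\langle\hat f(x)J(y)\rangle$ contains the graphs with a photon or photino line.

Differentiating the classical master equation twice shows that the background propagator transforms like a product of two fluctuations. Thus, for $x\neq y$,

$$\delta\langle\hat f(x)J(y)\rangle\big|=c\langle\mu(x)J(y)\rangle\big|=c\sum_{i,j}e_jv_i\,\bar A^j(x)\bar A^i(y)\,\langle\psi_{j+}(x)\psi_{i+}(y)\rangle\big| . \tag{7}$$

Only one propagator is needed. With $G=1/4\pi^2x^2$, equation (3) gives the free contraction $\langle\bar\psi(w)\psi_+(x)\rangle=\hbar\,\partial_+G(w-x)$. Therefore

$$\langle\psi_{j+}(x)\psi_{i+}(y)\rangle\big|=\hbar\int d^4w\;\bar W_{ij}(w)\,\partial_+G(w-x)\wedge\partial_+G(w-y). \tag{8}$$

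This is exact in $\bar A$. A longer fermion line would need a vertex $W''\psi\psi$ or $A\bar\lambda\bar\psi$, and both vanish under the bar.

Take a Fourier mode $\bar W_{ij}=e^{ipw}$ and set $z=|r|\sqrt{u(1-u)p^2}$. A Feynman parameter gives

$$\int d^4w\,e^{ipw}G(w-x)G(w-y)=\frac1{8\pi^2}\int_0^1du\;e^{ip(y+ur)}K_0(z).$$

After one integration by parts, (8) is $\hbar\,\partial_+^x\wedge ip_+$ acting on this expression. Since $p_+\wedge p_+=0$, only the derivative of $K_0$ survives. Using $zK_1(z)=1+O(z^2\log z)$, we get

$$\langle\psi_{j+}(x)\psi_{i+}(y)\rangle\big|=-\frac{\hbar}{8\pi^2}\,\frac{r_+}{r^2}\wedge\int_0^1du\;\partial_+\bar W_{ij}(y+ur)+O(r\log r). \tag{9}$$

The angular average kills odd terms and replaces $r_\mu r_\nu/r^2$ by $\delta_{\mu\nu}/4$. The average of (9) itself tends to zero, because $\partial_+\wedge\partial_+=0$. So contractions of the second kind contribute nothing. In (7), however, the first Taylor term of $\bar A^j(y+r)$ leaves a finite limit:

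$$\delta\Gamma^{(1)}_\Psi\big|=-\frac{\hbar gc}{32\pi^2}\sum_{i,j}e_jv_i\,\bar A^i\,\partial_+\bar A^j\wedge\partial_+\bar W_{ij}=\frac{\hbar g^2c}{32\pi^2}\,(\omega_2+2\omega_3), \tag{10}$$

where

$$\omega_1=X\,\partial_+Y\wedge\partial_+Z,\qquad \omega_2=Y\,\partial_+Z\wedge\partial_+X,\qquad \omega_3=Z\,\partial_+X\wedge\partial_+Y .$$

It remains to show that this is not a variation. Set $c^+=0$. The only variables whose variations survive the bar are $\bar\psi$, $A^*$ and $\bar F^*$, which give $c\,\partial_-\bar A$, $\Box\bar A$ and $\bar W_i$. So every local variation vanishes if we also drop $\partial_-$ derivatives and work modulo the ideal generated by the $\partial_+^k\bar W_i$. What is left of an anomaly is its *matter part*.

The dotted singlets that are linear in each of $X,Y,Z$ and have two derivatives $\partial_+$ have the basis $\omega_1,\omega_2,\omega_3$. The ideal meets this space in the span of $\partial_+(YZ)\wedge\partial_+X=\omega_2-\omega_3$ and its cyclic images. The quotient is one dimensional, with $\omega_1=\omega_2=\omega_3\neq0$. The matter part of the anomaly is therefore

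$$\boxed{\;\mathcal A_{+++}=\frac{3\hbar g^2}{32\pi^2}\;c_+\,Z\,\partial_+X\wedge\partial_+Y\neq0\;} \tag{11}$$

This has the form (1). The complete anomaly also has terms containing gauginos, which we have not computed and which cannot cancel (11).

There are two simple checks. Replacing $J$ by $\mu$ gives $c\hat f\mu=\delta(\hat f^2/2)$, which should have no anomaly, and the sum in (10) is then proportional to $\omega_2-\omega_1=0$. Expanding (7) about $x$ instead of $y$ replaces $\omega_2+2\omega_3$ by $2\omega_1+\omega_2$, which is the same class.

## 3 Higher Spins

We now return to a general gauge group and polynomial superpotential. Let $\mathcal Z$ be the algebra of gauge invariant polynomials in

$$D_+^k\bar A,\qquad D_+^k\bar\lambda,\qquad D_+^k\hat\psi,\qquad D_+^k\hat f, \tag{12}$$

with the dotted indices of each variable symmetrized. Contracting all dotted indices with one commuting spinor and using (5) shows that $\delta=cQ$ on $\mathcal Z$, where $Q$ preserves $\mathcal Z$.

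Define $\mathcal H=\ker Q/\operatorname{im}Q$. Let $\mathcal H_{(a,b)}$ consist of the classes that have $a$ indices $+$ and are highest weight vectors of dotted spin $b/2$. The matter part of a class is obtained by setting $\bar\lambda,\hat\psi,\hat f$ to zero and reducing modulo the $\partial_+^k\bar W_i$.

The precise form of result A is that the cohomology linear in $\Phi$ is

$$H^n_{(a,b)}\cong\mathcal H_{(a-n,b)}\qquad(n\ge1). \tag{13}$$

The class $z$ corresponds to the operator with highest weight component $c^nz$. At ghost number zero, the cohomology is spanned by operators $D^2X$ and closed elements of $\mathcal Z$. There is none at negative ghost number.

To control the proof, assign an *order* as follows. Scalars and gauge potentials have order 0, fermions $\frac12$, and auxiliary fields and derivatives 1. The gauge ghost has order $-1$, and $c,\bar c$ have order $-\frac12$. The source $\varphi^*$ has order 2 minus that of $\varphi$.

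Then $\delta$ does not raise the order, and its order-preserving part belongs to the free massless theory. At fixed ghost number the order is bounded below, and bounded order allows only finitely many constant ghosts. All the filtrations below therefore terminate. A constant shift of the scalars changes nothing here, so spontaneous gauge symmetry breaking is included.

**Removing the source.** Let $\Phi$ have components $\phi,w_{\dot\alpha},\chi$. After integration by parts, a functional linear in $\Phi$ is uniquely $\int(\chi\Omega+w\Omega'+\phi\Omega'')$. The map that takes it to $\Omega|_{\bar c=0}$ commutes with $\delta$, up to the parity of $\chi$.

Filter by the number of $\bar c$'s minus 0, 1 or 2 for $\phi$, $w$ or $\chi$ respectively. The leading part of $\delta$ is the sum of $s+c^\alpha Q_\alpha$ acting on the coefficients and the map

$$\phi\mapsto\bar c\,w,\qquad w\mapsto\bar c\,\chi .$$

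This map is the Koszul complex of $\mathbb C[\bar c]$, whose only cohomology is $\chi$. So passing to $\Omega|_{\bar c=0}$ is an isomorphism on cohomology. By Lorentz covariance, $\Omega$ is determined by its highest weight component.

**Removing the ghosts and Zinn-Justin sources.** The cohomology of $s$ on local polynomials without undifferentiated ghosts lies at ghost number zero. It is the algebra $\mathcal O$ of gauge invariant polynomials modulo the field equations [14]. Its elements are the invariant polynomials in the totally symmetrized covariant derivatives of $A,\psi,\lambda,f$ and their conjugates [7]. We are left with the operator $c^\alpha Q_\alpha$ on $\mathcal O[c^+,c^-]$.

**The free theory.** Let $S^r$ be the homogeneous polynomials of degree $r$ in a spinor $x_\alpha$, with $S^{-1}=0$. Put $M_r=S^{r-1}\oplus S^r$, where $Q_\alpha$ maps the first summand to the second by multiplication by $x_\alpha$. The on-shell variables form such modules:

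$$D^kA\to D^k\psi,\qquad D^k\lambda\to D^kf,\qquad D^{k-1}\bar\psi\to D^k\bar A,\qquad D^{k-1}\bar f\to D^k\bar\lambda .$$

The components of the right-hand members with all undotted indices $+$ are exactly the variables (12).

As modules over the exterior algebra of the $Q_\alpha$, and compatibly with the Lorentz group,

$$M_r\otimes M_{r'}=M_{r+r'}\oplus(\text{a free module}). \tag{14}$$

This is obvious if $r$ or $r'$ is zero. Otherwise let $u,v$ and $u',v'$ be the highest vectors of the summands. The vectors $(r\,uv'\pm r'vu')/(r+r')$ and $vv'$, with the sign fixed by statistics, generate a copy of $M_{r+r'}$.

On $S^{r-1}\otimes S^{r'-1}$, the operator $Q_+Q_-$ is multiplication by $\pm(x_+x'_--x_-x'_+)$, which is injective. This subspace therefore generates a free submodule of dimension $4rr'$. The vectors killed by both $Q_\alpha$ have different spins in the two submodules, so the submodules meet trivially. Their dimensions add up to $(2r+1)(2r'+1)$, which proves (14).

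A free module tensored with any module is free, so (14) iterates. On a free module, $c^\alpha Q_\alpha$ has cohomology only at degree zero in $c$, where it is the image of $Q_+Q_-$. On $M_r$ it is multiplication by $c^\alpha x_\alpha$. This is injective, and its cokernel at degree $n$ is irreducible with highest vector $c^nv$.

Graded symmetrization and projection onto gauge invariants commute with all of this. Hence every highest weight cocycle of degree $n$ in the free theory has the form

$$c^nz+c^\alpha Q_\alpha Y\quad(n\ge1),\qquad z+Q_+Q_-X\quad(n=0), \tag{15}$$

with $z\in\mathcal Z$. Moreover $c^nz$ is exact only if $z=0$.

**Interactions.** Suppose that $\Omega$ has highest weight and degree $n$, and that $c^\alpha Q_\alpha\Omega\in c^{n+1}\mathcal Z$. We claim that $\Omega$ has the form (15), now with the interacting $Q_\alpha$.

The free variation of the highest-order part of $\Omega$ lies in $c^{n+1}\mathcal Z$, so it vanishes by the last remark. That part therefore has the form (15) in the free theory. Subtract from $\Omega$ the same expression formed with the interacting $Q_\alpha$. The hypothesis is preserved and the order drops, so the claim follows by induction.

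Applied to a cocycle, the claim shows that the stated classes span the cohomology. Applied to a primitive of $c^nz$, it shows that $c^nz$ is exact only if $z\in Q\mathcal Z$. This proves A.

**Operators of the form $D^2X$.** Couple a gauge invariant superfield $X$ to an unconstrained source by $\int d^8z\,UX$, and repeat the removal of the source. The sixteen components of $U$ form the Koszul complex of $\mathbb C[c,\bar c]$, so both constant ghosts disappear. The cohomology is that of $s$, which vanishes at ghost number one.

The Slavnov identity linear in $U$ can therefore be restored at every order. It remains true when $U$ is restricted to be antichiral, since supersymmetry preserves that restriction. This proves B.

The example of [1] is the coupling

$$\int d^8z\;\Phi^\alpha\,\bar D^{\dot\beta}(\bar L^a\bar H^a)\,\bar D_{\dot\beta}D_\alpha R ,$$

which is of this kind. Its proposed anomaly $m^4\int d^6\bar z\,\Phi^\alpha c_\alpha\bar L^i\bar L^i$ has coefficient zero to all orders. The quartic superpotential of that model is allowed in B.

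The same argument applies with $X$ equal to the superfield of (6). That operator can be renormalized as an unconstrained superfield, with all supersymmetry Ward identities intact. What (11) obstructs is the constraint $D_\alpha\Psi=0$. These anomalies therefore give no mechanism for supersymmetry to break itself.

**All spins above the threshold.** Add two free neutral multiplets, with antichiral scalars $N_1,N_2$, to the model of section 2. Multiply (6) by

$$(\partial_+N_1\wedge\partial_+N_2)^k\,(\partial_{+\dot+}N_1)^b .$$

The product is a cocycle of type $(3+2k+b,\,b)$. The new factor has no contractions, so it simply multiplies (11). The result is non-zero because the $N$'s do not occur in $\bar W$. This completes the proof of C.

## 4 Higher Orders

Now let $W$ be at most cubic. We prove D by showing that anomalies cannot depend on the normalization of the kinetic terms. This is a form of the holomorphy argument [15], made algebraic by letting $\delta$ act on a parameter as in [16].

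Multiply all kinetic terms by $t$ and $W$ by $t^2$. Leave $\bar W$, the Zinn-Justin terms and the gauge fixing unchanged. The $t$-dependent part of the action is then

$$\int d^4x\;Q_-Q_+P_t,\qquad P_t=t\,(-\bar FA+\kappa\operatorname{tr}\lambda_+\lambda_-)+t^2W(A), \tag{16}$$

with one constant $\kappa$ for each factor of the gauge group. The function $P_t$ is the lowest component of a gauge invariant chiral superfield.

Define a degree $d$ as follows. It is 0 for scalars, gauge potentials, $D$ and the gauge ghost. It is 1 for $\psi,\bar\lambda,\bar c$ and 2 for $F$, with opposite values for their conjugates. It is $-2$ for $t$, $\hbar$, the antighost and its multiplier. Finally $d(\varphi^*)=-2-d(\varphi)$. The whole action has degree $-2$, so the Feynman rules preserve $d$.

**Choice of counterterms.** Put $\ell=\log t$ and $R=\mathbb C[t,t^{-1},\ell]$, with $d(\ell)=0$. Call a local functional *admissible* if it has coefficients in $R$, dimension at most four, and degree $-2$ including its power of $\hbar$.

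Admissible counterterms produce admissible breakings. If such a breaking is removable, an admissible counterterm removes it. One treats $\ell$ as an independent parameter, solves at $t=1$, and restores $t$ by homogeneity.

Couple a dimensionless chiral scalar source $\Theta$ to $t\partial_tP_t$, and let $\Gamma_\Theta$ be the part of the generating functional linear in it. By the conjugate of (13), a scalar source has no anomalies. For cubic $W$ the proof of (13) never raises the dimension, so admissible counterterms suffice. We claim that they can be chosen so that

$$t\partial_t\Gamma=\Gamma_\Theta\big|_{\Theta=1}. \tag{17}$$

Suppose that (17) holds below order $\hbar^n$, and restore both Slavnov identities at order $\hbar^n$. By the action principle, the two sides then differ at that order by an admissible local functional $\Delta$. Both sides are annihilated by $\mathcal B$, so $\delta\Delta=0$. Thus $\Delta\in V[\ell]$, where $V$ is the finite-dimensional space of admissible $\ell$-independent invariants at this order.

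Adding $I\in V$ to the action changes the identity linear in $\Theta$ by a cocycle of ghost number one. By (13) this is cancelled by a counterterm $I'_\Theta$, which we choose linear in $I$. The two identities imply that

$$MI=t\partial_tI-I'_\Theta\big|_{\Theta=1}$$

again lies in $V$. Adding $I+I'_\Theta$ with $I\in V[\ell]$ changes $\Delta$ by $(\partial_\ell+M)I$.

The operator $\partial_\ell+M$ is onto $V[\ell]$. Where $M$ is invertible, a terminating geometric series inverts it. Where $M$ is nilpotent, it equals $e^{-M\ell}\partial_\ell\,e^{M\ell}$. So $\Delta$ can be cancelled, and (17) follows by induction. The counterterms in D are these, evaluated at $t=1$.

**Independence of $t$.** Set $\bar c=c^+=0$ and allow $c^{-1}$. The action principle defines a nilpotent operator $\delta_\hbar=\delta+\hbar\delta_1+\cdots$ on local polynomials by

$$\mathcal B(\Omega\cdot\Gamma)=(\delta_\hbar\Omega)\cdot\Gamma .$$

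Give $\Theta$ only a constant fermionic component $\zeta_-$. The variation of its lowest component is then the odd constant $\eta=c\zeta_-$. By (17), the Slavnov identity for $\tilde\Gamma=\Gamma+\Gamma_\Theta$ becomes

$$\tfrac12(\tilde\Gamma,\tilde\Gamma)+\eta\,t\partial_t\tilde\Gamma=0, \tag{18}$$

where $(\,,)$ is the antibracket. This is exact because $\zeta_-^2=0$.

The linearization of (18) is nilpotent. By the action principle it acts on local insertions as $\delta_\hbar+\eta\nabla$, where $\nabla$ is $t\partial_t$ plus an $R$-linear operator. Nilpotence gives

$$[\nabla,\delta_\hbar]=0 . \tag{19}$$

We need the classical limit of $\nabla$. The expression (16) equals $\delta K$, with $K=c^{-1}\int Q_+P_t$. Including the $\zeta_-$ term turns it into $(\delta+\eta\,t\partial_t)K$. Both terms are absorbed by the canonical shift of each $\varphi^*$ by $\delta K/\delta\varphi$. In the shifted variables, $\delta$ is independent of $t$ and $\nabla=t\partial_t+O(\hbar)$.

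The terms of $cK$ that contain $\bar F$ or $\lambda_-$ are multiples of $t\bar F\psi_+$ and $tf_{++}\lambda_-$. So $\hat\psi$ and $\hat f$, with a factor $t$ inserted in their first terms in (4), are multiples of the shifted $c\bar F^*$ and $c\lambda^{*-}$. The variables (12) are therefore annihilated by the classical $\nabla$. Their degrees are

$$d(\bar A)=0,\qquad d(\bar\lambda)=1,\qquad d(\hat\psi)=-1,\qquad d(\hat f)=-2 .$$

**The selection rule.** Consider the spectral sequence of $\delta_\hbar$ in powers of $\hbar$. The only $Q_-$ cohomology of $M_r$ is its highest vector $v$. The argument of section 3 thus identifies the first page with $\mathcal H\otimes R$, where powers of $c$ and $\hbar$ are understood. The differential $d_n$ takes the class of $\Psi$ to the class of $z$ when

$$\delta_\hbar(\Psi+\hbar\Psi_1+\cdots)=\hbar^n\,c\,z+O(\hbar^{n+1}). \tag{20}$$

By (13), the class of $z$ in $\mathcal H$ is also the anomaly of the full problem.

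On the first page $\nabla$ acts as $1\otimes t\partial_t$. The $R$-linear map $d_1$ commutes with it by (19). The kernel of $t\partial_t$ in $R$ is $\mathbb C$, so $d_1$ has constant coefficients. The next page is then again a constant vector space tensored with $R$, with the same action of $\nabla$. By induction every $d_n$ is constant, and so coincides with the differential of the theory at $t=1$.

No power of $t$ is now available to balance the degrees in (20). Hence

$$d_n\ \text{raises the degree by exactly }2n+1 . \tag{21}$$

For a monomial in the variables (12), let $a'$ be its number of indices $+$. Let $\nu$ be its number of indices $\dot-$, and let $b'$ be its number of indices $\dot+$ minus $\nu$. Checking each variable gives

$$2\nu=d+a'-b' .$$

By Lorentz invariance, $d_n$ lowers $a'$ by one and preserves $b'$. By (21), it therefore raises $\nu$ by $n$. Every $z$ in (20) lies in the subspace of $\mathcal H$ built from the successive images of $d_1,\dots,d_n$. It follows that every anomaly has a representative all of whose terms have $\nu\ge1$.

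For a source of type $(a,b)$, the anomaly has $a'=a-1$ and $b'=b$, so that

$$d\ \ge\ 3-(a-b). \tag{22}$$

A matter part has $d=0$. It is therefore impossible when $a-b=1$, which proves the first half of D.

At spin 1/2, (22) says that every term of an anomaly contains at least two gauginos. The model of [1] does have an anomaly of this kind. The cocycle $\bar L^a\hat\psi^a_L-\bar R\hat\psi_R$ has the known Konishi anomaly [10], a non-zero multiple of $c\,\bar\lambda^a\wedge\bar\lambda^a$. This class is non-trivial, because $Q\mathcal Z$ vanishes when $\bar H$ takes its vacuum value, $\bar\lambda$ lies along the unbroken generator, and the other variables (12) are zero.

**The Wess-Zumino model.** Without gauge fields, (21) says that $d_n$ removes exactly $2n+1$ factors of $\hat\psi$. We show that it can remove at most $2n$.

An $n$-loop one-particle irreducible graph contracts at most $2n$ legs of an inserted operator. Subtract graph by graph, treating the other legs as spectators. This choice does not affect the $d_n$, since it only conjugates $\delta_\hbar$ by $1+O(\hbar)$. Then $\Omega\cdot\Gamma=\sum\hbar^nT_n\Omega$, where $T_n$ is a differential operator of order at most $2n$ in the variables of $\Omega$.

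Write $\mathcal B=\sum\hbar^n\mathcal B_n$, where each $\mathcal B_n$ is a derivation. The relation $T\delta_\hbar=\mathcal BT$ gives

$$\delta_n=\mathcal B_n+[\delta,T_n]+\sum_{0<m<n}(\mathcal B_{n-m}T_m-T_m\delta_{n-m}).$$

By induction, $\delta_n$ is also a differential operator of order at most $2n$. If $\mathcal I$ is the ideal generated by the $\partial_+^j\hat\psi$, then $\delta_n\mathcal I^k\subset\mathcal I^{k-2n}$.

In the shifted variables, everything outside $\mathcal Z$ falls into trivial pairs $(u,\delta u)$. The unbarred multiplet pairs as $(A,\psi_-)$ and $(\psi_+,F)$, and its sources pair likewise. The chains $\bar F\to\bar\psi\to\bar A$ and $\bar A^*\to\bar\psi^*\to\bar F^*$ are Koszul complexes in $\partial_-$. The source-free terms in the second chain are absorbed by a triangular change of variables.

The contracting homotopy for these pairs is $\mathcal Z$-linear, and on $\mathcal Z$ the operator $Q$ removes one $\hat\psi$. Hence a cocycle in $\mathcal I^k$ has a representative in $\mathcal Z\cap\mathcal I^k$. If it is exact, it has a primitive in $\mathcal I^k$.

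Suppose that $d_1,\dots,d_{n-1}$ vanish. Let $\Psi\in\mathcal Z$ be closed, with exactly $k$ factors $\hat\psi$, and suppose that its corrections $\Psi_m\in\mathcal I^{k-2m}$ have been found for $m<n$. The next obstruction $\sum_{m<n}\delta_{n-m}\Psi_m$ lies in $\mathcal I^{k-2n}$.

By (21), the class of this obstruction has exactly $k-2n-1$ factors $\hat\psi$, so it is zero. Thus $d_n=0$, and we may choose $\Psi_n\in\mathcal I^{k-2n}$. By induction all the $d_n$ vanish. By (13), every breaking of the full Slavnov identity linear in $\Phi$ is then removable. This completes the proof of D.

These results are perturbative and concern superfield sources. They do not cover products of several insertions, or the additional classes that arise when the source is a constant spinor, as in [4].

## References

[1] J. A. Dixon, *The Search for Supersymmetry Anomalies: Does Supersymmetry Break Itself?*, hep-th/9308088.

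[2] J. A. Dixon, R. Minasian and J. Rahmfeld, *Higher Spin BRS Cohomology of Supersymmetric Chiral Matter in D=4*, hep-th/9308013.

[3] J. A. Dixon, hep-ph/9309254; hep-th/0303145; arXiv:1012.4773.

[4] J. A. Dixon, *The BRS Cohomology of the Wess Zumino Chiral Scalar supersymmetric model with exotic pairs and exotic triplets*, arXiv:2507.14174.

[5] O. Piguet and S. P. Sorella, *Algebraic Renormalization*, Springer (1995).

[6] N. Maggiore, O. Piguet and S. Wolf, Nucl. Phys. B458 (1996) 403.

[7] F. Brandt, hep-th/0212070; hep-th/9609192.

[8] L. Grant, P. A. Grassi, S. Kim and S. Minwalla, arXiv:0803.4183; C.-M. Chang and X. Yin, arXiv:1305.6314; I. Saberi and B. R. Williams, arXiv:1906.04221.

[9] K. Budzik, D. Gaiotto, J. Kulp, B. R. Williams, J. Wu and M. Yu, *Semi-Chiral Operators in 4d N=1 Gauge Theories*, arXiv:2306.01039.

[10] K. Konishi, Phys. Lett. B135 (1984) 439; F. Cachazo, M. R. Douglas, N. Seiberg and E. Witten, hep-th/0211170.

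[11] K. Budzik and J. Kulp, *Loop Corrected Supercharges from Holomorphic Anomalies*, arXiv:2512.07771.

[12] B. Li, K. Liu and C.-M. Chang, *Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring*, arXiv:2611.24160.

[13] O. Piguet, K. Sibold and M. Schweda, Nucl. Phys. B174 (1980) 183.

[14] G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. 338 (2000) 439.

[15] N. Seiberg, Phys. Lett. B318 (1993) 469.

[16] O. Piguet and K. Sibold, Nucl. Phys. B253 (1985) 517.
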